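# Conductance length autocorrelation of disordered wires in all three symmetry classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the correlation function $\langle\delta g(L)\,\delta g(L+\Delta L)\rangle$ of a quasi 1d wire in the orthogonal, unitary and symplectic class. The result, a convergent series with explicit terms, is exact for all lengths and channel numbers. Previously only the unitary class had been solved. For a metallic wire the correlation is proportional to the slope of the mean conductance at $L+\Delta L$, uniformly in $\Delta L$. This disproves a conjectured crossover law and supplies the correct one. For a localized wire the normalized correlation is a single integral that depends neither on the symmetry class nor on the channel number.

## I. Introduction

The transmission eigenvalues of a disordered wire with $N$ channels obey the Dorokhov–Mello–Pereyra–Kumar (DMPK) equation [1]. For symmetry index $\beta=2$ it describes free fermions and is understood in detail [2,3]. For $\beta=1,4$ less is known. There is a formal solution in terms of spherical functions [4], a moment expansion in the metallic regime [5], and an exact evaluation of the first two conductance moments at $N=\infty$ from the $\sigma$ model [6,7].

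Frahm and Müller-Groeling [8], cited below as FM, calculated the correlation between the conductances of a wire and of its extension by $\Delta L$. They found a squared Lorentzian in the metallic limit and exponential decay in the localized limit, and they conjectured a law for a short wire with a long extension. Their method relies on determinants that exist only for $\beta=2$. The quantity also lies outside the minimal $\sigma$ model. To our knowledge it has remained unknown for $\beta=1,4$.

Here we treat all three classes together. The exact correlation function is Eq. (14). It rests on a formula for all polynomial moments at finite $N$, Eq. (9). We further derive a metallic law, Eq. (20), whose error is bounded uniformly in $\Delta L$, and a localized law, Eq. (26). Equation (20) is new also for $\beta=2$, where it decides the conjecture of FM.

Several tools are adapted from other problems. We extend Berezinskii's one-channel recursion [9] to a Markov chain on Young diagrams, of a type studied by Borodin and Olshanski [10]. The analytic continuation in Sec. III follows Neretin's treatment of Berezin kernels [11]. The product functions of Appendix D generalize the generating function used by Brouwer and Frahm [7].

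Section II collects the known results we need. Section III treats one length and Sec. IV two lengths. Sections V–VII discuss the metallic, localized and crossover regimes, and Sec. VIII concludes. Technical steps are in Appendices A–E.

## II. Known results and notation

Put $\theta=\beta/2$ and $\xi=(\beta N+2-\beta)\ell$, where $\ell$ is the mean free path. We use $t=2L/\xi$ and $s=2\Delta L/\xi$, which are four times the variables of FM. The transmission eigenvalues $T_i=1-R_i=(1+\lambda_i)^{-1}$ start at $T_i=1$ and diffuse [1,12] with generator

$$
\mathcal L=\sum_iT_i^2\,\partial_iR_i\partial_i+2\theta\sum_{i<j}T_iT_j\,\frac{R_i\partial_i-R_j\partial_j}{T_i-T_j},\qquad \partial_i=\frac{\partial}{\partial T_i}.\tag1
$$

We write $p_k=\sum_iT_i^k$, $g=p_1$, $G(t)=\langle g\rangle_t$ and $C(t,s)=\langle\delta g(t)\delta g(t+s)\rangle$. Define

$$
F_s=e^{s\mathcal L}g,\qquad H_s=-\mathcal LF_s=e^{s\mathcal L}H_0,\qquad H_0=p_2+2\theta\sum_{i<j}T_iT_j .\tag2
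$$

The Markov property gives $C(t,s)=\mathrm{cov}_t(g,F_s)$. With $\mathcal Q(A,B)=\sum_iT_i^2R_i\,\partial_iA\,\partial_iB$, one has the usual identity

$$
\mathrm{cov}_t(A,B)=2\int_0^tdu\,\big\langle\mathcal Q(e^{(t-u)\mathcal L}A,\,e^{(t-u)\mathcal L}B)\big\rangle_u .\tag3
$$

In ordered coordinates with $T_i=\cosh^{-2}x_i$ the generator is $\frac14(\nabla^2+\nabla U\cdot\nabla)$, where
$$U=\sum_i\ln\sinh2x_i+\beta\sum_{i<j}\ln[\sinh(x_j-x_i)\sinh(x_j+x_i)].$$
This function is concave and has positive mixed second derivatives. Two trajectories driven by the same noise therefore keep their order and do not move apart. The first property implies that $e^{t\mathcal L}$ preserves the class of symmetric functions that increase in every $T_i$. The second implies [13], for any initial configuration,

$$
\mathrm{var}_tA\le2t\,\langle\mathcal Q(A,A)\rangle_t .\tag4
$$

Next we recall the Jack polynomials $P_\mu(X_1,\dots,X_N)$ with parameter $1/\theta$ [14]. They have nonnegative coefficients and are labelled by Young diagrams with at most $N$ rows. The box in row $i$ and column $j$ has content $c=j-1-\theta(i-1)$, arm length $a$ and leg length $l$. With products over the boxes of $\mu$, set $[z]_\mu=\prod(z+c)$ and

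$$
P_\mu(1^N)=\frac{[\theta N]_\mu}{\prod(a+\theta l+\theta)},\qquad \Omega_\mu=\frac{P_\mu}{P_\mu(1^N)},\qquad d_\mu=\frac{P_\mu(1^N)}{\prod(a+\theta l+1)} .\tag5
$$

Then $\exp\sum_iX_i=\sum_\mu d_\mu\Omega_\mu$, and

$$
\sum_iX_i\,d_\mu\Omega_\mu=\sum_{\kappa=\mu+\square}b_{\kappa\mu}d_\kappa\Omega_\kappa,\qquad \sum_i\frac{\partial\Omega_\kappa}{\partial X_i}=\sum_{\mu=\kappa-\square}b_{\kappa\mu}\Omega_\mu .\tag6
$$

Here
$$b_{\kappa\mu}=\prod_{\rm row}\frac{a+\theta l+2}{a+\theta l+1}\ \prod_{\rm column}\frac{a+\theta l+2\theta}{a+\theta l+\theta},$$
with products over the boxes of $\mu$ in the row and the column of the added box.

Let $\rho_j=\frac12+\theta(j-1)$. Write $P_\mu=\sum_\tau\psi_\tau\prod_\square X_{\tau(\square)}$ for the expansion in reverse tableaux. Okounkov's interpolation polynomials [15] are

$$
\hat P_\mu(\zeta;z)=\sum_\tau\psi_\tau\prod_{\square\in\mu}\big[(z+c(\square)-\rho_{\tau(\square)})^2-\zeta_{\tau(\square)}^2\big].\tag7
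$$

They are symmetric in the $\zeta_j^2$. They vanish at the node $\zeta_j=\kappa_j+z-\rho_j$ unless $\mu\subset\kappa$, and not at $\kappa=\mu$ for generic $z$.

Finally, $\mathcal L$ is a radial Laplacian on a Hermitian symmetric space. Each symmetric polynomial $p$ in the $\zeta_j^2$ defines an invariant operator $\mathcal D_p$ with eigenvalue $p(\zeta)$ on spherical functions [16]. In particular $\mathcal D_E=-\mathcal L$ for $E(\zeta)=\sum_j(\rho_j^2-\zeta_j^2)$.

We let a sign $\pm$ inside a gamma function denote the product over all sign choices. For large $\mathrm{Re}\,z$, the spherical transform of $W^z=\prod_iT_i^z$ is proportional to $\prod_j\Gamma(z-\rho_N\pm\zeta_j)$ [17]. The inversion formula [16] thus reads, with $\zeta=i\nu$,

$$
\langle\mathcal D_pW^z\rangle_t=\frac{c_N(z)}{N!}\int_{\mathbb R^N}d\nu\;p\,e^{-tE}\,\Pi_N(\nu)\prod_j\Gamma(z-\rho_N\pm i\nu_j),\tag8
$$

$$
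\Pi_r(\nu)=\prod_{j\le r}\nu_j\tanh\pi\nu_j\prod_{i<j\le r}\frac{\Gamma(\theta\pm i\nu_i\pm i\nu_j)}{\Gamma(\pm i\nu_i\pm i\nu_j)} .
$$

The normalization $c_N(z)$ is a ratio of gamma functions whose form we will not need.

## III. Moments at a single length

We show that for every $\mu\neq\emptyset$

$$
\boxed{\ \langle P_\mu(T)\rangle_t=\sum_{r=1}^N\sum_nS_r(\mu)\int_{\mathbb R^r}d\nu\;\omega_r(\nu)\,V_n(\nu)\,\hat P_\mu(\zeta;0)\,e^{-tE(\zeta)} .\ }\tag9
$$

The inner sum runs over integers $\rho_{r+1}>n_{r+1}\ge\dots\ge n_N\ge0$ with $n_j\ge\mu_j$. The spectral point is $\zeta_j=\zeta^0_j+n_j$. For $j\le r$ we put $\zeta_j^0=i\nu_j$ and $n_j=0$, and for $j>r$ we put $\zeta_j^0=-\rho_j$. The weights are

$$
S_r(\mu)=\lim_{z\to0}\frac1{[z]_\mu^2}\prod_{j=1}^r\frac{\sin^2\pi(z-\theta(j-1))}{\pi^2},\tag{10}
$$

$$
\omega_r=\frac{\Pi_r}{r!}\prod_{j=1}^r\frac{\Gamma(\theta)\Gamma(2\rho_j)\Gamma(2\rho_j+\theta)}{\Gamma(\rho_{N+1}\pm\rho_j)}\;\frac{\Gamma(-\rho_r\pm i\nu_j)\,\Gamma(\rho_{N+1}\pm i\nu_j)}{\Gamma(\rho_{r+1}\pm i\nu_j)},\tag{11}
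$$

$$
V_n=\prod_{j>r}\frac{\zeta_j}{\zeta^0_j}\,\frac{(-1)^{n_j}(\zeta_j^0+\zeta_N^0)_{n_j}}{(1+\zeta_j^0-\zeta_N^0)_{n_j}}\ \prod_{i<j}\prod_\pm\chi(\zeta_i^0\pm\zeta_j^0,\,n_i\pm n_j).\tag{12}
$$

Here $(y)_n=\Gamma(y+n)/\Gamma(y)$ and
$$\chi(y,n)=\chi(-y,-n)=\frac{y+n}{y}\,\frac{(y+\theta)_n}{(y+1-\theta)_n}.$$

The derivation has two steps. In Appendix B we prove

$$
\mathcal D_{\hat P_\mu}W^z=[z]_\mu^2\,P_\mu(T)\,W^z .\tag{13}
$$

Together with Eq. (8), this gives $\langle W^zP_\mu\rangle_t$ for large $\mathrm{Re}\,z$. That average is analytic for $\mathrm{Re}\,z>0$ and tends to $\langle P_\mu\rangle_t$ as $z\to0$. Appendix C carries out the continuation and yields Eq. (9).

The sines in Eq. (10) cut off the sum over $r$. We will need only diagrams with at most two boxes of zero content. For these, $r\le4,2,2$ when $\beta=1,2,4$, and the diagram $n$ has at most $2,2,4$ columns. Hence at most six quantum numbers occur, however large $N$ is.

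As an example take $\beta=4$, $N=2$ and $\mu=\square$. With $\varepsilon=\nu^2+\frac14$,

$$
G(t)=\int_{-\infty}^\infty\! d\nu\,\frac{\pi\nu\tanh\pi\nu}{72\cosh\pi\nu}\,e^{-\varepsilon t}\big[(\varepsilon+6)(\varepsilon+12)+3(\varepsilon+2)(\varepsilon+4)e^{-4t}+2\varepsilon^2e^{-6t}\big].
$$

The integrals of $1,\varepsilon,\varepsilon^2,\varepsilon^3$ against $\pi\nu\tanh\pi\nu/\cosh\pi\nu$ are $1,1,2,8$. So $G(0)=2$ and $\dot G(0)=-6$, as Eq. (2) requires.

## IV. The length correlation function

Let $\mathcal H$ be the set of nonempty diagrams whose only box of zero content is the corner. Explicitly, $\kappa_3\le1$ for $\beta=1$, $\kappa_2\le1$ for $\beta=2$, and $\kappa_2\le2$ for $\beta=4$. For all $N$, $t$ and $s$ we show that

$$
\boxed{\ C(t,s)=\sum_{\kappa\in\mathcal H}w_\kappa\,\dot m_\kappa(s)\Big[\sum_{\kappa'=\kappa+\square}b_{\kappa'\kappa}\frac{d_{\kappa'}}{d_\kappa}\,m_{\kappa'}(t)-N\,m_\square(t)\,m_\kappa(t)\Big].\ }\tag{14}
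$$

The coefficients are

$$
w_\kappa=\frac{d_\kappa}{[\eta]_\kappa}\prod_{\square\in\kappa,\ \square\ne(1,1)}c(\square)^2,\qquad\eta=1+\theta(N-1).\tag{15}
$$

The functions $m_\kappa$ are finite combinations of the integrals (9):

$$
m_\kappa(t)=\langle\Omega_\kappa(R)\rangle_t=\sum_{\mu\subset\kappa}(-1)^{|\mu|}\binom\kappa\mu\frac{\langle P_\mu(T)\rangle_t}{P_\mu(1^N)} .\tag{16}
$$

By Eq. (6) and Taylor's formula, $\binom\kappa\mu$ is the sum of the products of $b$'s over all ways of removing boxes one at a time from $\kappa$ to reach $\mu$, divided by $(|\kappa|-|\mu|)!$.

To derive Eq. (14) we let $\mathcal L$ act on the polynomials $\Omega_\mu(R)$. Appendix A shows that
$$\mathcal L\Omega_\mu=\sum_\kappa q(\mu,\kappa)(\Omega_\kappa-\Omega_\mu).$$
The only nonzero rates connect diagrams $\mu$ and $\kappa=\mu+\square$ that differ by one box of content $c$:

$$
q(\mu,\kappa)=c^2\,b_{\kappa\mu}\,d_\kappa/d_\mu,\qquad q(\kappa,\mu)=(\eta+c)\,b_{\kappa\mu}.\tag{17}
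$$

These rates are nonnegative. They define a Markov chain $\kappa(s)$ that is absorbed at $\emptyset$ and does not explode (Appendix A). Call its transition probability $p_s$. For fixed $T$, the quantities $e^{s\mathcal L}\Omega_\mu$ form a bounded solution of its backward equation. Such a solution is unique, so

$$
e^{s\mathcal L}\Omega_\mu=\sum_\kappa p_s(\mu,\kappa)\,\Omega_\kappa .\tag{18}
$$

At $R=0$ this says $m_\mu(s)=p_s(\mu,\emptyset)$. Absorption occurs only from $\square$, at rate $\eta$, and therefore $\dot m_\mu=\eta\,p_s(\mu,\square)$.

A box of zero content is never added, so the chain started at $\square$ stays in $\mathcal H\cup\{\emptyset\}$. On $\mathcal H$ the rates obey detailed balance, $w_\mu q(\mu,\kappa)=w_\kappa q(\kappa,\mu)$. Since $w_\square=N/\eta$, we obtain $Np_s(\square,\kappa)=w_\kappa\dot m_\kappa(s)$. Now $g=N(1-\Omega_\square)$, and Eq. (18) gives

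$$
F_s=\sum_{\kappa\in\mathcal H}w_\kappa\,\dot m_\kappa(s)\,[1-\Omega_\kappa(R)] .\tag{19}
$$

Taking the covariance with $g=N-\sum_iR_i$ and using Eq. (6) proves Eq. (14).

The bracket in Eq. (14) is the covariance of the increasing functions $g$ and $1-\Omega_\kappa$. By Eq. (3) it is nonnegative, and it is at most $G(t)$. Thus every term of the series is nonnegative. The terms with $|\kappa|>M$ add up to at most $NG(t)\,\mathrm{Prob}(|\kappa(s)|>M)$, which decays faster than any power of $M$.

## V. Metallic regime

Let $v_u=1+\theta Nu$, and let $\bar g(u)=N/v_u$ be the classical conductance. Put $\epsilon=1/\bar g(t)=\theta t+1/N$. We show that for sufficiently small $\epsilon$ and **all** $s\ge0$

$$
\boxed{\ C(t,s)=-\dot G(t+s)\,\frac{\epsilon^2}{15\,\theta^2}\Big[1-\frac6{v_t^5}+\frac5{v_t^6}+O(\epsilon)\Big].\ }\tag{20}
$$

In this section and in Appendices D and E, the constant $K$ and all implied constants depend on $\beta$ only. For a diffusive wire, $1/N\ll t\ll1$, the result is simply $C\simeq-\frac1{15}t^2\dot G(t+s)$.

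The main input is that at large conductance $F_s$ responds equally to all eigenvalues, whatever the value of $s$. Let $\Lambda_m$ be the value of $H_s$ for $m$ channels with $T_i=1$. Appendix D proves that, for $g$ larger than a constant,

$$
\theta g^2\,\partial_iF_s=H_s\,[1+O(1/g)],\qquad H_s=\Lambda_{\lceil g\rceil}\,[1+O(1/g)].\tag{21}
$$

It also proves that for every configuration and every $m\ge1$

$$
0\le\partial_iF_s\le1,\qquad\sum_iT_i^2\partial_iF_s\le H_s\le K(1+g/m)^2\Lambda_m .\tag{22}
$$

From Appendix E we need two more facts, valid for $u\le1$. First, for large $g$,

$$
H_u=\theta\,(1/g+\theta u)^{-2}\,[1+O(u+1/g)].\tag{23}
$$

Second, with $A=p_2-p_3$,

$$
\langle(g-\bar g)^2\rangle_u+\langle(A-\bar A)^2\rangle_u=O(1),\qquad \bar A=N\Big(\frac2{15v_u}+\frac1{5v_u^6}-\frac1{3v_u^7}\Big).\tag{24}
$$

By Eq. (3), $C=2\int_0^tdu\,\langle\mathcal Q(F_{t-u},F_{t+s-u})\rangle_u$. Fix $u$ and abbreviate $\bar g=\bar g(u)$ and $H=H_{t+s-u}$. The mean of $H$ is exactly $\bar H=-\dot G(t+s)$.

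The event $|g-\bar g|\le\bar g/2$ has probability $1-O(\bar g^{-2})$. On it, $H$ is comparable to the corresponding $\Lambda_{\lceil\bar g\rceil}$, by Eqs. (21) and (22). Hence $\Lambda_{\lceil\bar g\rceil}=O(\bar H)$, and $H=O\big((1+g/\bar g)^2\bar H\big)$ everywhere.

Equation (22) also gives $0\le\mathcal Q\le H$. By Eq. (24), the complementary event therefore contributes only $O(\bar H/\bar g^2)$ to $\langle\mathcal Q\rangle_u$ and to $\langle H\rangle_u$.

On the event itself, Eqs. (21) and (23) give

$$
\mathcal Q=\frac{A\,H}{\theta g^2\,[1+\theta g(t-u)]^2}\,[1+O(\epsilon)] .
$$

We replace $g$ and $A$ by $\bar g$ and $\bar A$, using Eq. (24) and $H=O(\bar H)$. Since $1+\theta\bar g(t-u)=\epsilon\bar g\ge1$, the result is

$$
\langle\mathcal Q\rangle_u=\bar H\Big[\frac{\bar A}{\theta\epsilon^2\bar g^4}+O(\epsilon^2)\Big].
$$

Integration over $u$ yields Eq. (20).

If $s$ is small as well, Eq. (23) applies to $-\dot G(t+s)$ and we find

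$$
C(t,s)\simeq\frac2{15\beta}\Big(1-\frac6{v_t^5}+\frac5{v_t^6}\Big)\Big(\frac{v_t}{v_{t+s}}\Big)^2 .\tag{25}
$$

At $s=0$ this is the variance found by Mello and Stone [5]. For $Nt\gg1$ it extends the squared Lorentzian of FM to all three classes.

## VI. Localized regime

Let $\mathcal B(x)=\Gamma(x+\frac12)^2/[\Gamma(x)\Gamma(x+1)]$, and let $\Psi$ be the digamma function. We show that for $t\to\infty$ at fixed $N$ and $s$

$$
\boxed{\ C(t,s)\simeq\frac{\pi^{5/2}}8\,\frac{\mathcal B(\theta N)}{\mathcal B(\theta)}\;t^{-3/2}e^{-t/4}\;\Phi(s),\ }\tag{26}
$$

$$
\Phi(s)=32\int_0^\infty d\nu\,\frac{\nu\,[\mathrm{Re}\,\Psi(\frac12+i\nu)-\Psi(\frac12)]}{\sinh2\pi\nu}\,e^{-s(\nu^2+1/4)},\qquad\Phi(0)=1.\tag{27}
$$

The function $\Phi$ contains neither $\beta$ nor $N$. The correlation length therefore saturates at the same multiple of $\xi$ in all cases.

We use the Legendre functions $\phi_\nu(\lambda)={}_2F_1(\frac12+i\nu,\frac12-i\nu;1;-\lambda)$ and the integral [8]

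$$
\int_0^\infty d\lambda\,T^\alpha\phi_\nu=\frac{\Gamma(\alpha-\frac12\pm i\nu)}{\Gamma(\alpha)^2},\qquad T=\frac1{1+\lambda}.\tag{28}
$$

In Eq. (9), every term except the one with $r=1$, $n=0$ has $E\ge\frac14+\beta$. That remaining term occurs only for one-row diagrams $\mu=(k)$. For them Eqs. (7) and (10) give
$$S_1\hat P_{(k)}=\Gamma(k)^{-2}\,(\nu^2+\tfrac14)\prod_{l=1}^{k-1}\big[\nu^2+(l-\tfrac12)^2\big].$$
Near $\nu=0$ we have $\omega_1\simeq4\pi^2\nu^2\mathcal B(\theta N)/\mathcal B(\theta)$. Laplace's method then yields

$$
G(t)\simeq\frac{\pi^{5/2}}2\frac{\mathcal B(\theta N)}{\mathcal B(\theta)}\,t^{-3/2}e^{-t/4},\qquad\frac{\langle P_\mu\rangle_t}{G(t)}\to\frac1\pi\int_0^\infty d\lambda\,\phi_0\,P_\mu(T,0,\dots,0).\tag{29}
$$

For $\beta=4$ and $N\to\infty$ the prefactor is $\frac{16}9\pi^{3/2}$, in agreement with the $\sigma$ model result of Ref. [7].

The second limit holds for all symmetric polynomials without constant term. By uniform approximation of the continuous function $F_s$, it extends to $gF_s$. Moreover $F_s(T,0,\dots,0)$ is the one-channel function (Appendix A). With $k_\nu=\pi/\cosh\pi\nu$, its Mehler–Fock expansion is
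$$F_s(T,0,\dots,0)=\int_0^\infty d\nu\,2\nu\tanh\pi\nu\;k_\nu\,\phi_\nu\,e^{-s(\nu^2+1/4)}.$$
The product $G(t)G(t+s)$ is negligible. It remains to find the overlap $I(\nu,\nu')=\int d\lambda\,T\phi_\nu\phi_{\nu'}$, which FM evaluated numerically. It has the closed form

$$
I(\nu,\nu')=\frac{2k_\nu k_{\nu'}}{k_{\nu'}^2-k_\nu^2}\;\mathrm{Re}\big[\Psi(\tfrac12+i\nu)-\Psi(\tfrac12+i\nu')\big].\tag{30}
$$

To see this, use Mehler's formula, which states that the operator $M$ with kernel $(1+\lambda+\lambda')^{-1}$ satisfies $M\phi_\nu=k_\nu\phi_\nu$. The kernel of $M^2$ is $\ln(T'/T)/(\lambda-\lambda')$. The commutator $[T,M^2]$ therefore has the separable kernel $TT'\ln(T/T')$. Its matrix element between $\phi_\nu$ and $\phi_{\nu'}$ equals $(k_{\nu'}^2-k_\nu^2)I$. It can also be computed from Eq. (28) and its $\alpha$ derivative at $\alpha=1$, which gives Eq. (30).

Inserting $I(\nu,0)$ we obtain $C/G\to\Phi/4$, which proves Eq. (26). The normalization $\Phi(0)=1$ follows from Eq. (28) at $\alpha=2$.

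## VII. Crossover regime

For general $t$ and $s$ the correlation is given by Eq. (14). The case of a short wire with an extension of any length is simpler. FM studied it through the ratio

$$
\mathcal K(t,s)=\frac{C(t,s)}{C(t,0)}\,(1+s/t)^2 .
$$

For $\beta=2$ and $N=\infty$, their numerical curves suggested the conjecture $C=\mathrm{var}_s(g)/(1+s/t)^2+O(t)$. At fixed $s$ both $C$ and the proposed expression are of order $t^2$. The content of the conjecture beyond the Lorentzian is therefore that $\mathcal K\to15\,\mathrm{var}_s(g)$ as $t\to0$.

Equations (20) and (23) give instead, for small $t\ge1/N$ and uniformly in $s$,

$$
\mathcal K(t,s)=-\theta\,(t+s)^2\,\dot G(t+s)\,\Big[1+O\Big(t+\frac1{Nt}\Big)\Big].\tag{31}
$$

Here $G$ is known explicitly from Eq. (9). For $\beta=2$ we have $-\dot G=\langle g^2\rangle$, so that

$$
\lim_{t\to0}\lim_{N\to\infty}\mathcal K(t,s)=s^2\langle g^2\rangle_s .\tag{32}
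$$

Since $\langle g^2\rangle>\mathrm{var}(g)$, this exceeds $15\,\mathrm{var}_s(g)$ by a factor larger than $s^2/15$. The conjecture thus fails for every $s\ge\sqrt{15}$, by a factor that grows without bound. Both expressions start at one and decay as $e^{-s/4}$ up to powers of $s$, which accounts for their resemblance.

## VIII. Summary and conclusions

Equations (9) and (14) determine the conductance length autocorrelation for $\beta=1,2,4$ at all lengths and channel numbers. In a metallic wire the correlation follows the slope of the mean conductance, even when the extension is much longer than $\xi$. In a localized wire it follows the single function $\Phi$.

We have not summed the series (14) for general lengths, so for $\beta=2$ the formula of FM remains the more compact one. The correlation at two magnetic fields is not addressed by our method.

## Appendix A: Derivation of the rates (17)

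In this appendix $\partial_i=\partial/\partial X_i$. The operator

$$
D=\sum_iX_i^2\partial_i^2+2\theta\sum_{i<j}\frac{X_iX_j}{X_i-X_j}(\partial_i-\partial_j)
$$

has eigenvalue $2\sum_{\square\in\mu}c(\square)$ on $P_\mu$ [14]. With $\partial=\sum_i\partial_i$ and $\Sigma=\sum_iX_i$, direct commutation gives

$$
D_+=\tfrac14[D,[D,\Sigma]]=\sum_iX_i^2\partial_iX_i\partial_i+2\theta\sum_{i<j}X_iX_j\frac{X_i\partial_i-X_j\partial_j}{X_i-X_j},
$$

$$
D_-=\tfrac12[\partial,D]+\eta\partial=\sum_i\partial_iX_i\partial_i+2\theta\sum_{i<j}\frac{X_i\partial_i-X_j\partial_j}{X_i-X_j}.
$$

So $D_+$ acts like $\Sigma$ in Eq. (6) with an extra factor $c^2$, and $D_-$ acts like $\partial$ with an extra factor $\eta+c$. Sorting Eq. (1) by degree, we find

$$
\mathcal L=D-D_+\quad(X=T),\qquad\mathcal L=D_--2D-2\eta\sum_iX_i\partial_i+D_+\quad(X=R).\tag{A1}
$$

The second form gives the rates (17). The first shows that $\mathcal L\Omega_\mu=O(T^2)$. We compare this with $\Omega_\kappa=1-|\kappa|g/N+O(T^2)$. At order zero, the diagonal coefficient must be minus the total jump rate, which is therefore $O(|\kappa|^2)$. At first order, $|\kappa(s)|$ must have zero drift.

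The jumps of $|\kappa|$ are $\pm1$, so the drift of $|\kappa|^k$ is $O(|\kappa|^k)$. Hence the chain does not explode, $|\kappa(s)|$ is a martingale, and all its moments are finite.

The $k$th derivatives of $\Omega_\kappa$ are bounded by $|\kappa|^k$ on $[0,1]^N$. The sum (18) is thus smooth on the closed cube. Finally, Eq. (1) at $T_N=0$ is the generator for $N-1$ channels. By uniqueness for the backward equation, setting $T_N=0$ commutes with $e^{s\mathcal L}$.

## Appendix B: Proof of Eq. (13)

The case $\mu=1^N$ is Zhang's Bernstein–Sato formula [17], and related expansions appear in Ref. [18]. After division by $W^z$, both sides are polynomials in $z$. It suffices to take $z=-M$ with $M$ a large integer.

Then $W^z$ is a polynomial in the $\lambda_i$ and can be expanded in multivariate Jacobi polynomials. Their leading terms are Jack polynomials [16], so they have the form
$$W^z\,[P_\kappa(T)+\text{higher degree in }T],\qquad\kappa_1\le M.$$
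They are eigenfunctions of all $\mathcal D_p$, with spectral point $\zeta_j=\kappa_j+z-\rho_j$. The vanishing property of $\hat P_\mu$ gives, for some constant $\gamma_\mu$,

$$
\mathcal D_{\hat P_\mu}W^z=W^z\big[\gamma_\mu P_\mu(T)+\text{terms of degree}>|\mu|\big].
$$

The higher terms are absent. Indeed, $\mathcal D_{\hat P_\mu}$ is a polynomial of degree $2|\mu|$ in Cherednik operators [16], which are built from derivatives and divided differences. Each of them lowers the order of vanishing at the Weyl-invariant point $e^{2x_j}=-1$ by at most one. There $W^z$ vanishes to order $2NM$, whereas a term of degree $k$ in $T$ vanishes to order $2NM-2k$. So $k\le|\mu|$.

To find $\gamma_\mu$, write Eq. (6) as $\Sigma P_\mu=\sum_\kappa\psi_{\kappa/\mu}P_\kappa$, and let $E_\mu$ be the value of $E$ at the node $\mu$. Then

$$
(E-E_\mu)\hat P_\mu=\sum_\kappa\psi_{\kappa/\mu}\hat P_\kappa,\qquad(-\mathcal L-E_\mu)W^zP_\mu=\sum_\kappa(z+c)^2\psi_{\kappa/\mu}W^zP_\kappa .
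$$

In the first identity, the difference of the two sides has degree at most $|\mu|$ in the $\zeta_j^2$ and vanishes at all nodes of size at most $|\mu|$. It is therefore zero.

The second identity follows from Eq. (A1) for positive integer $z$, where $W^zP_\mu=P_{\mu+z^N}$. Being polynomial in $z$ after division by $W^z$, it holds for all $z$. Comparing the two identities gives $\gamma_\kappa=(z+c)^2\gamma_\mu$, and hence $\gamma_\mu=[z]_\mu^2$.

## Appendix C: Continuation of Eq. (8) to $z=0$

We lower $\mathrm{Re}\,z$ at a small fixed $\mathrm{Im}\,z\ne0$. In this appendix $\zeta^0_j=z-\rho_j$ for $j>r$. We claim that the continuation of Eq. (8) is

$$
\sum_{r=0}^N\ \sum_{n:\ \mathrm{Re}\,\zeta_{r+1}<0}\frac{c_r(z)}{r!}\int_{\mathbb R^r}d\nu\;p\,e^{-tE}\,\Pi_rV_n\prod_{j\le r}\frac{\Gamma(z-\rho_r\pm i\nu_j)\,\Gamma(\rho_{N+1}-z\pm i\nu_j)}{\Gamma(\rho_{r+1}-z\pm i\nu_j)},\tag{C1}
$$

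where $n_{r+1}\ge\dots\ge n_N\ge0$ and

$$
\frac{c_r}{c_{r-1}}=\frac{\sin^2\pi(z-\theta(r-1))}{\pi^2}\;\frac{\Gamma(\theta)\Gamma(2\rho_r-2z)\Gamma(2\rho_r+\theta-2z)}{\Gamma(\rho_{N+1}-\rho_r)\Gamma(\rho_{N+1}+\rho_r-2z)} .\tag{C2}
$$

For large $\mathrm{Re}\,z$ only $r=N$ is present, and this is Eq. (8). We must check that every pole crossing a contour creates exactly the next term.

Consider the term $(r,n)$ as a function of one variable $\zeta=i\nu_j$. The denominators of $V_n$ vanish only at $\pm\zeta=\zeta_k^0$ or $\pm\zeta=\zeta_k^0+1-\theta+l$, with $k>r$ and $0\le l<n_k$. These values have negative real part as soon as the term is present, and they move away from the contour. For $r<N$ the poles of $\Gamma(\rho_{N+1}-z\pm\zeta)$ also move away.

The numerator of $V_n$ turns $\Gamma(z-\rho_r\pm\zeta)$ into $\Gamma(z-\rho_r+n_{r+1}\pm\zeta)$. So the only poles that cross are
$$\pm\zeta=z-\rho_r+n_r,\qquad n_r\ge n_{r+1},$$
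with $n_{N+1}=0$. They are simple, and they do not pinch the contour because $\mathrm{Im}\,z\ne0$. Each value of $n_r$ gives $2r$ equal residues. The remaining integrand is regular near its contours, by the same list of poles for $r-1$.

For $n=0$ and $n_r=0$, we evaluate the residue at $\zeta=y=z-\rho_r$ using
$$-4\pi y\tan\pi y\;\Gamma(2y)=\frac{\pi^2}{\cos^2\!\pi y\;\Gamma(-2y)} .$$
The pair factors in $\Pi_r$ convert $\Gamma(y\pm i\nu_j)/\Gamma(\theta-y\pm i\nu_j)$ into $\Gamma(\theta+y\pm i\nu_j)/\Gamma(-y\pm i\nu_j)$. This produces the term $(r-1,0)$, with the constant (C2).

The other iterated residues differ from these by the shift $\zeta^0_j\to\zeta_j^0+n_j$ in the weight of Eq. (8). The shift multiplies the factors $\zeta\tan\pi\zeta\,\Gamma(z-\rho_N\pm\zeta)$ and $\Gamma(\theta\pm y)/\Gamma(\pm y)$ by the corresponding factors of Eq. (12). For irrational $\theta$ this includes the singular factors, since the residues of $\Gamma$ obey the same shift rule. The resulting identities between explicit meromorphic functions extend to $\theta=\frac12,1,2$. This proves Eq. (C1).

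Now let $z\to0^+$. The surviving terms have $n_{r+1}<\rho_{r+1}$, and $V_n$ is regular for them. A possible pole of $\Gamma(-\rho_r\pm i\nu)$ at $\nu=0$ is compensated by $\nu\tanh\pi\nu$, so dominated convergence applies. For $p=1$ the left side tends to one while $c_r/c_0\to0$ for $r\ge1$. Hence $c_0\to1$.

Finally take $p=\hat P_\mu$ and divide by $[z]^2_\mu$. If $\mu_j>n_j$ for some $j>r$, then $\hat P_\mu$ vanishes at all nodes with that tail, and so vanishes identically in $\nu$. This removes, in particular, the term $r=0$.

In the other terms, the rows $j>r$ of $\mu$ contain no box of zero content, because $\mu_j\le n_j<\rho_j$. Each row $j\le r$ contains at most one such box, and its zero is cancelled by the $j$th sine. The limit (10) therefore exists, and Eq. (9) follows.

## Appendix D: Proof of Eqs. (21) and (22)

**Product representation.** Consider functions of $N=1,2,\dots$ variables that are convex combinations of the $\Omega_\kappa(R)$ and are consistent under $T_N=0$. By Theorem 1.3 of Okounkov and Olshanski [19], restricted to partitions, the extreme families are

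$$
Z=\prod_if(T_i),\qquad f(T)=e^{-\gamma T}\prod_k\frac{1-y_kT}{(1+\alpha_kT)^\theta},
$$

with $\gamma,\alpha_k\ge0$, $0\le y_k\le1$ and $h=\gamma+\sum y_k+\theta\sum\alpha_k<\infty$. Every family is a mixture of extreme ones [20].

This applies to $e^{-\delta g}=e^{-\delta N}\sum_\kappa\delta^{|\kappa|}d_\kappa\Omega_\kappa(R)$. By Eq. (18) it then applies to $e^{s\mathcal L}e^{-\delta g}$. The martingale property shows that the mean of $h$ in this mixture is $\delta$. Hence $e^{s\mathcal L}(1-e^{-\delta g})/\delta$ is a probability average of
$$\Xi=(1-Z)/h,$$
where $\Xi=g$ at $h=0$.

In the coordinates $(h,\alpha_k,y_k)$, with both sequences ordered, the sets of bounded $h$ are compact. The function $\Xi$ is continuous in these coordinates and vanishes as $h\to\infty$. A vague subsequential limit $\delta\to0$ therefore gives

$$
F_s=\int\Xi\,d\pi_s ,\tag{D1}
$$

with one measure $\pi_s$, of mass at most one, for all $N$.

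The function $f$ is a probability generating function in $R$ with mean $h$, and $f''(0)\le(1+1/\theta)h^2\le3h^2$. Thus on $[0,1]$

$$
0\le f''\le3h^2,\qquad \max(0,\,h-3h^2T)\le-f'\le h,\qquad1-hT\le f\le(1+hT/\theta)^{-\theta}.\tag{D2}
$$

The last bound follows by combining the factors of $f$ with $\prod(1+u_k)\ge1+\sum u_k$. Smoothness of $F_s$ implies $\int h\,d\pi_s<\infty$, so Eq. (D1) may be differentiated twice.

Let $Z_i$ and $Z_{ij}$ denote $Z$ with the indicated factors omitted. Then $\partial_i\Xi=-f'(T_i)Z_i/h$, and Eq. (1) gives

$$
-h\,\mathcal L\Xi=\sum_iT_i^2\,[R_if''(T_i)-f'(T_i)]Z_i+2\theta\sum_{i<j}T_iT_j\,k_{ij}Z_{ij},\tag{D3}
$$

$$
k_{ij}=f(T_i)f(T_j)\Big[\gamma+\sum_k\frac{y_k(1-y_k)}{(1-y_kT_i)(1-y_kT_j)}+\sum_k\frac{\theta\alpha_k(1+\alpha_k)}{(1+\alpha_kT_i)(1+\alpha_kT_j)}\Big].
$$

All terms are nonnegative, and $k_{ij}\le h(1+2h)$. This proves the inequalities in Eq. (22), except for the last one.

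**The measure $\pi_s$.** Since $H_0$ is increasing in every $T_i$, so is $H_s$. In particular $\Lambda_n$ increases with $n$. Equation (1) gives

$$
\Lambda_n=n\,[1+\theta(n-1)]\int\frac{-f'(1)}h\,f(1)^{n-1}\,d\pi_s ,
$$

and the integral decreases with $n$. Therefore $\Lambda_n=O\big((1+n/m)^2\Lambda_m\big)$ for all $n$ and $m$.

Let $m\ge6$. For $1/m\le u\le1/6$ take $n=\lfloor1/u\rfloor$. By Eq. (D2) the integrand is at least $1/(2e)$ where $h\le u$. So $\pi_s\{h\le u\}=O(u^2\Lambda_m)$.

For $u\ge1/6$ take a single channel with $T=1/(6u)$. Then
$$\Lambda_m\ge H_s(T)\ge T^2\partial_1F_s\ge\tfrac12T^2\,\pi_s\{h\le u\}.$$
Altogether, $\pi_s\{h\le u\}=O\big((u+1/m)^2\Lambda_m\big)$ for all $u\ge0$. With $m=\lceil g\rceil$, integration by parts yields

$$
\int(1+hg)^{-3}\,d\pi_s=O(\Lambda_m/g^2).\tag{D4}
$$

**Large conductance.** For $g\ge10$ and all $h$ we claim

$$
|\partial_i\Xi-e^{-hg}|+\Big|\frac{-\mathcal L\Xi}{\theta g^2}-e^{-hg}\Big|=O\Big(\frac1{g\,(1+hg)^3}\Big).\tag{D5}
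$$

If $h\le1/6$, Eq. (D2) gives $|\ln f+hT|\le h^2T$, and both $-f'$ and $k_{ij}$ equal $h[1+O(h)]$. Also $2\sum_{i<j}T_iT_j=g^2+O(g)$. The left side of Eq. (D5) is then $O\big((1/g+h+h^2g)e^{-5hg/6}\big)$, which suffices.

If $h>1/6$, Eq. (D2) gives $Z_i,Z_{ij}\le(1+h/\theta)^{-\theta(g-2)}$. Each term in Eq. (D5) is at most a constant times $(1+h)$ times this bound. That also suffices, because $\theta(g-2)\ge4$.

Put $\varphi(g)=\int e^{-hg}d\pi_s$. Integrating Eq. (D5) with Eq. (D4), we get

$$
\partial_iF_s=\varphi(g)+O(\Lambda_m/g^3),\qquad H_s=\theta g^2\varphi(g)+O(\Lambda_m/g).
$$

Equation (D4) also gives $\varphi(g)=O(\Lambda_m/g^2)$ and $\varphi(g)-\varphi(m)=O(\Lambda_m/g^3)$. The relation for $H_s$, applied to $m$ open channels, now shows that $\theta g^2\varphi(g)=\Lambda_m[1+O(1/g)]$. This proves Eq. (21).

For the last inequality in Eq. (22), add a fixed large number $n_0$ of open channels to an arbitrary configuration. Monotonicity and Eq. (21) give $H_s\le2\Lambda_{\lceil g\rceil+n_0}$. The above bound on $\Lambda_n/\Lambda_m$ completes the proof.

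## Appendix E: Proof of Eqs. (23) and (24)

We use the moment hierarchy of Ref. [5] and control its truncation by Eq. (4). From Eq. (1), up to terms $O(g)$,

$$
\mathcal Lp_1=-\theta p_1^2,\qquad\mathcal Lp_2=2\theta(p_1^2-2p_1p_2),\qquad\mathcal Lp_3=3\theta(2p_1p_2-2p_1p_3-p_2^2).
$$

Equation (4) gives $\mathrm{var}_u\,p_k\le2k^2u\langle g\rangle_u$. For $u\le1$ we may therefore factorize the averages on the right with an error $O(\langle g\rangle_u)$.

For any initial configuration, $Y=1/\langle g\rangle_u$ then obeys $\dot Y=\theta+O(Y)$. So $Y=(Y(0)+\theta u)[1+O(u)]$. Since $H_u=\dot Y/Y^2$, Eq. (23) follows.

For the initial condition $T_i=1$ we have $u\bar g\le1/\theta$. Hence $\langle g\rangle_u=\bar g+O(1)$ and $\mathrm{var}_u\,p_k=O(1)$. With $v=v_u$, the factorized equations without error terms have the solution

$$
\frac{\bar p_2}N=\frac2{3v}+\frac1{3v^4},\qquad\frac{\bar p_3}N=\frac8{15v}+\frac1{3v^4}-\frac1{5v^6}+\frac1{3v^7}.
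$$

The deviations $\delta_k=\langle p_k\rangle-\bar p_k$ vanish at $u=0$. Successively for $k=2,3$ they obey $\dot\delta_k=-2k\theta\bar g\,\delta_k+O(\bar g)$. They thus remain $O(1)$, which proves Eq. (24).
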